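\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{The average distance of the $n$-th neighbour in a container of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first obtain the curvature correction to the average distance $\av{r_n}$ of the $n$-th neighbour among $N$ uniform random points in a smooth $D$-dimensional container, with an error bound valid for all $n<N$. Next we prove a lower bound on $\av{r_n}$, with the best possible surface term, for every measurable container of unit volume. It shows that the ball is the unique asymptotically optimal shape: any other container has a strictly larger $\av{r_n}$ once $N/n$ exceeds a threshold that depends only on $D$ and on its distance from a ball. Finally we settle a question of Percus and Martin on closed manifolds. The correction of order $1/N$, which is a topological invariant for $D=2$, is not one in any even dimension $D\ge4$.
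\end{abstract}

\section{Introduction to the average $n$-th neighbour distance in a container}

Place $N$ points independently and uniformly in a container $\Omega$, by which we mean any measurable subset of $\mathbb R^D$, $D\ge2$, of volume $|\Omega|=1$. Take one of them as the reference point and let $r_n$, $1\le n<N$, be its distance from the $n$-th closest of the others. With $\omega=\omega_D=\pi^{D/2}/\Gamma(D/2+1)$, define
\begin{equation}
M_p=\omega^{-p/D}\,\frac{\Gamma(n+p/D)}{\Gamma(n)}\,\frac{\Gamma(N)}{\Gamma(N+p/D)} .
\end{equation}
The ratio of $M_p$ to $(n/N)^{p/D}$ lies between positive constants depending only on $p$ and $D$.

If the walls are ignored, $\av{r_n}=M_1$. The large-$N$ form of this expression is classical for $n=1$ \cite{Chandra} and appears for general $n$ in \cite{PM96}. Bhattacharyya, Chakrabarti and Chakraborti \cite{BCC} derived it from conditional probabilities and compared it with a mean-field estimate; see also \cite{BC}. In an actual container it is only the leading term. Evans, Jones and Schmidt \cite{EJS} bounded the error for convex bodies, and Donnelly \cite{Donnelly} gave a perimeter correction in the plane. The most precise result known to us is the expansion of Liiti\"ainen, Lendasse and Corona \cite{LLC}, which treats a regular boundary to first order. On closed manifolds, curvature corrections were found by Percus and Martin \cite{PM98}, and recently for related three-point statistics in \cite{HNS}.

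This leaves three questions. How does the curvature of the wall enter? How small can $\av{r_n}$ be if the container is chosen freely, with no regularity and possibly depending on $N$ and $n$? And, as asked in \cite{PM98}, is the $1/N$ correction on a closed manifold topological in even dimensions above two? We take them up in this order. The answer to the second, equation (\ref{eq:main}), is our main result.

All three calculations start from the change of variable used in \cite{PM98}. Let $B(x,r)$ be the ball of radius $r$ about $x$, and for $0<t<1$ put
\begin{equation}
u_r(x)=|\Omega\cap B(x,r)|,\qquad q_t(x)=\min\{r:u_r(x)\ge t\},\qquad Q(t)=\int_\Omega q_t(x)\,\dd x .
\end{equation}
For a reference point at $x$, the other $N-1$ distances are independent, with distribution function $r\mapsto u_r(x)$. Hence $r_n$ is distributed as $q_t(x)$, with $t$ the $n$-th smallest of $N-1$ independent uniform numbers in $(0,1)$, and
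\begin{equation}
\av{r_n}=\frac{\Gamma(N)}{\Gamma(n)\Gamma(N-n)}\int_0^1Q(t)\,t^{n-1}(1-t)^{N-n-1}\,\dd t .
\label{eq:beta}
\end{equation}
Throughout we write $t=\omega\eps^D$, so that $q_t\ge\eps$. The average in (\ref{eq:beta}) turns $\eps^p$ into $M_p$. An estimate of $Q(t)$ valid for all $t$ therefore gives an estimate of $\av{r_n}$ valid for all $n$ and $N$.

We shall also need the fraction of the unit ball lying below height $s$,
\begin{equation}
F(s)=\beta\int_{-1}^s(1-z^2)^{(D-1)/2}\,\dd z,\qquad\beta=\omega_{D-1}/\omega_D,
\end{equation}
with $F(s)=1$ for $s\ge1$.

\section{A curvature correction}

In this section $\Omega$ is bounded and open, with $C^3$ boundary of area $S$. Let $H=\sum_i\kappa_i$ be the sum of the principal curvatures, positive for a ball. Error terms may depend on $\Omega$, and we first take $\eps$ small.

A point at depth $\tau\ge\eps$ below the wall has $q_t=\eps$. For a point $x$ at depth $\tau<\eps$, take coordinates $(y,z)\in\mathbb R^{D-1}\times\mathbb R$ centred at $x$, with the $z$-axis along the outward normal at the nearest boundary point. Inside $B(x,3\eps)$ the container is
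\[
z<\tau-\kappa(y)+O(\eps^3),\qquad\kappa(y)=\tfrac12\sum_i\kappa_iy_i^2 .
\]
Let $\eps/2\le r\le3\eps$. The vertical chord of $B(x,r)$ over $y$ has half-length $\ell=(r^2-|y|^2)^{1/2}$. Moving the wall from $\tau$ to $\tau-\kappa(y)$ changes the length of the chord inside the container by $-\kappa(y)$ if $\ell>\tau$ and by zero if $\ell<\tau$, except where $|\ell-\tau|\le|\kappa(y)|$. The exceptional $y$ satisfy $r^2-\tau^2=|y|^2(1+O(\eps))$. They have measure $O(\eps^D)$ and contribute a volume $O(\eps^{D+2})$. Integrating $\kappa(y)$ over $|y|^2<r^2-\tau^2$ gives
\begin{equation}
u_r(x)=\omega r^D\left[F(\tau/r)-rHJ(\tau/r)+O(\eps^2)\right],\qquad J(s)=\frac{(1-s^2)F'(s)}{2(D+1)} .
\label{eq:vol}
\end{equation}
The case $\tau=0$ is the known small-ball formula of \cite{HT}.

For a flat wall, the solution $r_0$ of $u_r=t$ is given parametrically by
\begin{equation}
r_0=\eps F(s)^{-1/D},\qquad\tau=sr_0,\qquad\frac{\dd\tau}{\dd s}=\frac{\eps}{D}\,\sigma F^{-1-1/D},\qquad0\le s<1,
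\label{eq:flat}
\end{equation}
where $\sigma=DF-sF'$. Since $\sigma'=(D-1)\beta(1-s^2)^{(D-3)/2}$, we have $\sigma\ge\sigma(0)=D/2$.

For the curved wall, put $r_*=r_0+r_0^2HJ(s)/\sigma(s)$. Between $r_0$ and $r_*$ the ratio $\tau/r$ changes by $O(\eps(1-s))$, so $\sigma$ and $J$ change by $O(\eps)$, even for $D=2$. The $r$-derivative of $r^DF(\tau/r)$ is $r^{D-1}\sigma(\tau/r)$, and so (\ref{eq:vol}) gives $u_{r_*}(x)=t+O(\eps^{D+2})$. Moreover $\partial u_r/\partial r$ is the area of $\Omega\cap\partial B(x,r)$, which is at least a third of the sphere. Thus $q_t(x)=r_*+O(\eps^3)$, uniformly in $x$.

The volume element near the wall is $(1-H\tau+O(\eps^2))\,\dd\tau\,\dd S$. Therefore
\[
Q(t)-\eps=\int_{\partial\Omega}\dd S\int_0^\eps\left[(r_0-\eps)+H\,\frac{r_0^2J}{\sigma}-H\tau(r_0-\eps)\right]\dd\tau+O(\eps^4).
\]
We substitute (\ref{eq:flat}), after integrating the first and third terms by parts:
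\begin{align*}
\int_0^\eps(r_0-\eps)\,\dd\tau&=\frac{\eps^2}{D}\int_0^1s\,F^{-1-2/D}F'\,\dd s,\\
\int_0^\eps\frac{r_0^2J}{\sigma}\,\dd\tau&=\frac{\eps^3}{2D(D+1)}\int_0^1(1-s^2)F^{-1-3/D}F'\,\dd s,\\
\int_0^\eps\tau(r_0-\eps)\,\dd\tau&=\frac{\eps^3}{2D}\int_0^1s^2F^{-1-3/D}F'\,\dd s .
\end{align*}
Hence $Q=\eps+aS\eps^2+b\,\eps^3\int_{\partial\Omega}H\,\dd S+O(\eps^4)$, where
\begin{equation}
a=\frac1D\int_0^1\frac{s\,F'}{F^{1+2/D}}\,\dd s,\qquad
b=\frac1{2D(D+1)}\int_0^1\frac{[1-(D+2)s^2]\,F'}{F^{1+3/D}}\,\dd s .
\label{eq:ab}
\end{equation}
As $Q$ is bounded by the diameter of $\Omega$, this estimate extends to all $t$ with a larger constant. Equation (\ref{eq:beta}) now gives the expansion.

\medskip
\noindent\textbf{Result 1.} \emph{For a bounded container with $C^3$ boundary there is a constant $C_\Omega$ such that, for all $1\le n<N$,}
\begin{equation}
\left|\av{r_n}-M_1-aS\,M_2-b\,M_3\int_{\partial\Omega}H\,\dd S\right|\le C_\Omega\left(\frac nN\right)^{4/D}.
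\label{eq:smooth}
\end{equation}

The term in $S$ is the first-order boundary effect studied in \cite{Donnelly,LLC}. What (\ref{eq:smooth}) adds is the curvature term, with a remainder of the next order that is uniform in $n$.

The coefficient $b$ is positive. Indeed, $[1-(D+2)s^2]F'$ is the derivative of $\beta s(1-s^2)^{(D+1)/2}$, so its integral vanishes. It changes sign once, from positive to negative, and in (\ref{eq:ab}) it is weighted by a strictly decreasing function. For $D=3$ the integral is elementary and $b=(57-80\ln2)/108$. For $D=2$ we have $\int H\,\dd S=2\pi\chi$, with $\chi$ the Euler characteristic of $\Omega$. In a connected plane container, the correction of relative order $1/N$ thus counts the holes.

\section{An isoperimetric bound}

Let $S_0=D\omega^{1/D}$ be the surface area of the ball of unit volume. Result 1 suggests that the ball is the best container, but does not prove it. The constant $C_\Omega$ is uncontrolled, and a competitor may be rough or porous on the scale of $r_n$ itself.

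Nor can one hope to compare the whole distributions of $r_n$. For small fixed $r$, the infimum of $u_r$ over a plane annulus of unit area is larger than the corresponding infimum for the disc. So $\mathrm{Prob}(r_1>r)=\int_\Omega(1-u_r)^{N-1}\,\dd x$ is \emph{smaller} for the annulus when $N$ is large.

We work instead with the excess
\begin{equation}
X=Q(t)-\eps=\int_\eps^\infty|G_r|\,\dd r,\qquad G_r=\{x\in\Omega:u_r(x)<t\}.
\label{eq:layers}
\end{equation}
For $\eps<r<2^{1/D}\eps$, define $s=s(r)\in(0,1)$ by $t=\omega r^DF(s)$. At a flat wall $G_r$ is a layer of thickness $sr$, and (\ref{eq:flat}) and (\ref{eq:ab}) give
\begin{equation}
\int_\eps^{2^{1/D}\eps}s(r)\,r\,\dd r=a\eps^2 .
\label{eq:thickness}
\end{equation}
We shall show that no fine structure of the wall can make this layer appreciably thinner on average.

Let $\Omega$ be any container. Fix $\Lambda>0$ and suppose for now that $X\le\Lambda\eps^2$. The letter $C$ denotes constants depending only on $D$ and $\Lambda$, which may change from line to line, and $\eps$ is small in terms of $D$ and $\Lambda$. We use two further lengths,
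\[
\delta=\eps^{1/3},\qquad\rho=\eps^{2/3},\qquad\text{so that}\quad\eps/\rho=\rho/\delta=\delta .
\]

\medskip
\noindent\emph{Smoothing the container.} Put $\gamma(w)=\int|1_\Omega(x+w)-1_\Omega(x)|\,\dd x$. The part of $B(x,q_t(x))$ outside $\Omega$ has volume $\omega q_t^D-t$, and hence
\[
\frac{|B(x,\eps)\setminus\Omega|}{t}\le\min\left\{1,(q_t/\eps)^D-1\right\}\le2D\,\frac{q_t-\eps}{\eps}.
\]
Integrating over $x\in\Omega$ shows that the mean of $\gamma$ over $B(0,\eps)$ is at most $4D\Lambda\eps$. Now $\gamma(w)\le\gamma(w')+\gamma(w-w')$. For $|w|\le\eps$, averaging over $w'\in B(w/2,\eps/2)$ gives $\gamma(w)\le C\eps$. Splitting a longer vector into short ones, we get
\begin{equation}
\gamma(w)\le C(\eps+|w|)\quad\text{for all }w.
\label{eq:gamma}
\end{equation}

Let $\phi(x)$ be the mean of $1_\Omega$ over $B(x,3\rho)$, let $f(x)$ be the mean of $\phi$ over $B(x,\delta)$, and let $\psi=\phi(1-\phi)$. Then $0\le f\le1$, and $f$ has a continuous integrable gradient. The integral of $\psi$ is the mean of $\gamma(w-w')/2$ over $w,w'\in B(0,3\rho)$. Thus (\ref{eq:gamma}) gives
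\begin{equation}
\int\psi\,\dd x\le C\rho,\qquad\int|f-1_\Omega|\,\dd x\le C\delta .
\label{eq:close}
\end{equation}
Our aim is to bound $X$ below by $I=\int|\nabla f|\,\dd x$. Comparison with a smoothed indicator is a familiar device for nonlocal perimeters given by pair interactions \cite{Ponce}. The quantity $X$ is not of that form, and the comparison needs the following argument.

\medskip
\noindent\emph{The layer inside a tube.} Fix $r\in(\eps,2^{1/D}\eps)$. Let $Z$ be a solid cylinder of radius $\rho$ whose axis runs from $x_-$ to $x_+$. Let $U$ be its cross-section, of $(D-1)$-dimensional measure $|U|$. We claim that
\begin{equation}
\frac{|G_r\cap Z|}{|U|}\ge sr-Cr\left[\delta+1-\phi(x_-)+\phi(x_+)\right].
\label{eq:tube}
\end{equation}
Choose coordinates $(y,z)$ with $x_-=(0,0)$, $x_+=(0,\lambda)$ and $Z=U\times[0,\lambda]$. If $\lambda\le4\rho$, the balls $B(x_\pm,3\rho)$ share a ball of radius $\rho$. Then $1-\phi(x_-)+\phi(x_+)\ge3^{-D}$ and (\ref{eq:tube}) is trivial.

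Let $\lambda>4\rho$. Since $U\times[\lambda-2\rho,\lambda]\subset B(x_+,3\rho)$, averaging over heights gives a $z_0\in[\lambda-2\rho,\lambda-\rho]$ with
\begin{equation}
|\Omega\cap(U\times[z_0,z_0+r])|\le Cr|U|\,\phi(x_+).
\label{eq:lid}
\end{equation}
For $y\in\mathbb R^{D-1}$, let $h(y)$ be the largest $z\in[0,z_0]$ with $u_r(y,z)\ge t$. If there is none, call $y$ \emph{bad} and set $h(y)=0$. The function $h$ is measurable because $u_r$ is continuous. Let $\mu(y)$ be the length of the part of $\Omega$ on the vertical line over $y$ between heights $h(y)$ and $z_0+r$. Points of $\Omega$ with $h(y)<z\le z_0$ belong to $G_r$, so (\ref{eq:lid}) gives
\begin{equation}
\int_U\mu\,\dd y\le|G_r\cap Z|+Cr|U|\,\phi(x_+).
\label{eq:mu}
\end{equation}
Over a bad $y$, every point with $0\le z\le\rho$ is either in $G_r$ or outside $\Omega$. Hence
\begin{equation}
\rho\,|\{y\in U:y\text{ bad}\}|\le|G_r\cap Z|+C\rho|U|\,[1-\phi(x_-)].
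\label{eq:bad}
\end{equation}

Suppose that $y$ is not bad, and consider the ball of radius $r$ about $(y,h(y))$. Its vertical chord over $y+v$ has half-length $\ell(v)=(r^2-|v|^2)^{1/2}$. Divide the disc $|v|<r$ into the \emph{core}, where $\ell>sr$, and the \emph{rim}, where $\ell\le sr$. By the definition of $s$,
\[
t=\int_{\rm rim}2\ell\,\dd v+\int_{\rm core}(\ell+sr)\,\dd v .
\]
Let $k_v(y)$ be the difference $h(y+v)-h(y)$, truncated to the interval $[-\ell(v),\ell(v)]$. The part of the chord below height $h(y+v)$ has length $\ell+k_v(y)$. The part above meets $\Omega$ in length at most $\mu(y+v)$. Therefore
\[
t\le u_r(y,h(y))\le\int_{\rm rim}2\ell\,\dd v+\int_{\rm core}\left[\ell+k_v(y)+\mu(y+v)\right]\dd v .
\]
We subtract the two relations and use a bar for the mean over $v$ in the core. This gives
\begin{equation}
sr\le\overline{k_v(y)}+\overline{\mu(y+v)}+2r\,1_{\{y\text{ bad}\}} .
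\label{eq:column}
\end{equation}
The last term makes the inequality true for bad $y$ as well, because $|k_v|\le r$.

Now integrate (\ref{eq:column}) over the disc $U'$ of radius $\rho-r$ concentric with $U$. The decisive fact is the antisymmetry
\[
k_{-v}(y+v)=-k_v(y).
\]
However irregular $h$ may be, the contributions of all pairs $y,\,y+v\in U'$ cancel. The remaining pairs have $y$ within $r$ of the edge of $U'$, so the first term contributes at most $Cr\delta|U|$. The second contributes at most $\int_U\mu$. Using (\ref{eq:mu}) and (\ref{eq:bad}) we obtain
\[
sr|U'|\le\left(1+\frac{2r}\rho\right)|G_r\cap Z|+Cr|U|\left[\delta+1-\phi(x_-)+\phi(x_+)\right].
\]
Since $r/\rho\le2\delta$ and $|U'|\ge(1-C\delta)|U|$, this proves (\ref{eq:tube}).

With $C$ as in (\ref{eq:tube}), put $s'=\max\{s-C\delta,0\}$. After enlarging $C$ we have, for every tube,
\begin{equation}
\frac{|G_r\cap Z|}{|U|}\ge s'r\,[\phi(x_-)-\phi(x_+)]-Cr\,[\psi(x_-)+\psi(x_+)].
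\label{eq:linear}
\end{equation}
If $\phi(x_-)\ge\frac12\ge\phi(x_+)$, this follows from (\ref{eq:tube}) and $|G_r\cap Z|\ge0$, because $1-\phi(x_-)\le2\psi(x_-)$ and $\phi(x_+)\le2\psi(x_+)$. Otherwise $\phi(x_-)-\phi(x_+)\le2\psi(x_-)+2\psi(x_+)$, and the right side is not positive.

\medskip
\noindent\emph{Summing over tubes.} Fix $x\in\mathbb R^D$. Consider the chords of $B(x,\delta)$ in the direction of $-\nabla f(x)$, or in any one direction if the gradient vanishes. Apply (\ref{eq:linear}) to the tube around each chord and integrate over its transverse position.

All these tubes lie in $B(x,\delta+\rho)$, and the positions whose tube contains a given point have measure at most $|U|$. The integral of $\phi(x_-)-\phi(x_+)$ is $\omega\delta^D|\nabla f(x)|$. The integral of $\psi(x_-)+\psi(x_+)$ is at most the integral of $\psi$ over the sphere, since projection does not increase area. Thus
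\[
|G_r\cap B(x,\delta+\rho)|\ge s'r\,\omega\delta^D|\nabla f(x)|-Cr\int_{\partial B(x,\delta)}\psi\,\dd S .
\]
Integrate over $x$, divide by $\omega\delta^D$ and use (\ref{eq:close}):
\[
(1+\delta)^D|G_r|\ge s'r\,I-\frac{Cr}{\delta}\int\psi\,\dd x\ge(s-C\delta)\,r\,I-Cr\delta .
\]
By (\ref{eq:layers}) and (\ref{eq:thickness}), integration over $r$ gives $(1+\delta)^DX\ge\eps^2[(a-C\delta)I-C\delta]$. As $X\le\Lambda\eps^2$, this first shows that $I\le C$, and then that
\begin{equation}
X\ge\eps^2\,(aI-C\delta).
\label{eq:gradient}
\end{equation}

\medskip
\noindent\emph{Comparison with the ball.} The asymmetry of a set $E$ with $0<|E|<\infty$ is
\[
\alpha(E)=\min\left\{\frac{|E\,\triangle\,B|}{|E|}:\ B\text{ a ball},\ |B|=|E|\right\}\le2 .
\]
It vanishes only when $E$ is a ball up to a null set. Let $P(E)$ be the perimeter in the sense of De Giorgi, which equals the surface area for smooth sets. Fusco, Maggi and Pratelli \cite{FMP} proved that there is a constant $c_D>0$ such that, for every such $E$,
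\begin{equation}
P(E)\ge S_0|E|^{(D-1)/D}\left[1+c_D\,\alpha(E)^2\right].
\label{eq:FMP}
\end{equation}

Apply this to $E_\theta=\{f>\theta\}$, $0<\theta<1$, and put $\eta_\theta=|E_\theta\triangle\Omega|$. If $\eta_\theta<\frac12$, then $|E_\theta|\ge1-\eta_\theta$, and the triangle inequality gives $\alpha(\Omega)\le\alpha(E_\theta)+4\eta_\theta$. So
\[
P(E_\theta)\ge S_0\left[1+c_D\,\alpha(\Omega)^2\right]-C\eta_\theta .
\]
For $\eta_\theta\ge\frac12$ this holds trivially. The coarea formula \cite{EG} states that $I=\int_0^1P(E_\theta)\,\dd\theta$, while $\int_0^1\eta_\theta\,\dd\theta=\int|f-1_\Omega|\,\dd x\le C\delta$. Equation (\ref{eq:gradient}) therefore becomes
\begin{equation}
Q(t)\ge\eps+aS_0\left[1+c_D\,\alpha(\Omega)^2\right]\eps^2-C\eps^{7/3}.
\label{eq:Qbound}
\end{equation}

Now take $\Lambda=aS_0(1+4c_D)$, which depends only on $D$. If our supposition $X\le\Lambda\eps^2$ fails, (\ref{eq:Qbound}) is obvious. If $\eps$ is not small, it follows from $Q\ge\eps$ on enlarging $C$. So (\ref{eq:Qbound}) holds for every $\Omega$ and every $t$, and we may insert it in (\ref{eq:beta}).

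\medskip
\noindent\textbf{Result 2.} \emph{There are constants $c_D,C_D>0$, depending only on $D$, such that for every measurable $\Omega\subset\mathbb R^D$ of unit volume and all $1\le n<N$,}
\begin{equation}
\av{r_n}_\Omega\ge M_1+aS_0\left[1+c_D\,\alpha(\Omega)^2\right]M_2-C_D\,M_{7/3}.
\label{eq:main}
\end{equation}

By Result 1, the ball has $\av{r_n}=M_1+aS_0M_2+O(M_3)$. The constant $aS_0$ is therefore the best possible, and
\begin{equation}
\inf_{|\Omega|=1}\av{r_n}_\Omega=M_1+aS_0M_2+O\!\left((n/N)^{7/(3D)}\right).
\end{equation}
Subtracting the expansion for the ball from (\ref{eq:main}) also gives
\begin{equation}
\av{r_n}_\Omega-\av{r_n}_{\rm ball}\ge\left(\frac nN\right)^{2/D}\left[c\,\alpha(\Omega)^2-C\left(\frac nN\right)^{1/(3D)}\right],
\end{equation}
with $c,C>0$ depending only on $D$. A container other than a ball thus has a strictly larger average distance as soon as $N/n$ exceeds a dimensional constant times $\alpha(\Omega)^{-6D}$.

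The argument also identifies the surface term of a fixed rough container as a lower bound. Along any sequence $t\to0$ on which $X/\eps^2$ is bounded, (\ref{eq:close}) gives $f\to1_\Omega$ in $L^1$. Lower semicontinuity of the total variation \cite{EG} then gives $\liminf I\ge P(\Omega)$. By (\ref{eq:gradient}), for each $A<aP(\Omega)$ we have $X\ge A\eps^2$ for small $t$, and hence $X\ge A\eps^2-C_{A,\Omega}\,\eps^3$ for all $t$. Consequently
\begin{equation}
\liminf_{n/N\to0}\frac{\av{r_n}_\Omega-M_1}{M_2}\ge aP(\Omega)
\end{equation}
for every container, including those of infinite perimeter.

We have not proved that the ball is the exact minimiser at a given finite $N$. What follows from (\ref{eq:main}) is that any container doing as well as the ball has asymmetry $O((n/N)^{1/(6D)})$. We do not claim that the exponent $7/3$ is optimal.

\section{A container without walls}

Let the container now be a smooth, connected, closed Riemannian manifold of unit volume and dimension $D=2m$, with the geodesic distance. Equation (\ref{eq:beta}) still holds. The ratio $u_r/(\omega r^D)$ has an expansion in even powers of $r$, so
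\[
Q(t)=\eps+\sum_{j=1}^me_j\,\eps^{2j+1}+O(\eps^{2m+3}).
\]
For fixed $n$, the term of order $1/N$ in $\av{r_n}/M_1$ is then $e_m(n+1/D)/(\omega N)$. Percus and Martin \cite{PM98} showed that $e_1=\pi\chi/12$ on a surface, and left open whether $e_m$ is a topological invariant for $m\ge2$.

We test this on a product of $m\ge2$ round two-spheres with Gaussian curvatures $K_1,\dots,K_m$. Unit volume means $\prod K_i=(4\pi)^m$. At every point and for small $r$,
\[
u_r=\int_{\sum x_i^2<r^2,\ x_i>0}\ \prod_{i=1}^m\frac{2\pi\sin(\sqrt{K_i}\,x_i)}{\sqrt{K_i}}\,\dd x_i .
\]
Expand the sines, put $v_i=x_i^2$, and use Dirichlet's integral
\[
\int_{\sum v_i<r^2,\ v_i>0}\prod_iv_i^{k_i}\,\dd v_i=\frac{r^{2(m+k)}\prod_ik_i!}{(m+k)!},\qquad k=\sum_ik_i .
\]
With $w=-r^2/2$ and $(m+1)_k=(m+k)!/m!$, we obtain $u_r=\omega r^D\Phi(w)$, where
\begin{equation}
\Phi(w)=\sum_{k\ge0}\frac{A_kw^k}{(m+1)_k},\qquad\sum_{k\ge0}A_kw^k=\prod_{i=1}^mg(K_iw),\qquad g(w)=\sum_{k\ge0}\frac{w^k}{(2k+1)!!}.
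\end{equation}
Lagrange inversion of $\eps=r\Phi^{1/D}$ gives
\begin{equation}
e_m=\frac{(-1/2)^m}{D+1}\,W,\qquad W=\text{coefficient of }w^m\text{ in }\Phi^{-\nu},\qquad\nu=1+\frac1{2m}.
\end{equation}
For $D=4$ this reads
\[
e_2=\frac{K_1^2+K_2^2}{1920}+\frac{K_1K_2}{864},
\]
which is not constant on $K_1K_2=16\pi^2$. For larger $D$ we must exclude an accidental cancellation.

The polynomial $W$ is symmetric and homogeneous of degree $m$ in the $K_i$. If it were constant on $\prod K_i=(4\pi)^m$, then by homogeneity it would be a constant multiple of $\prod K_i$. Write both polynomials in terms of the algebraically independent power sums $p_j=\sum_iK_i^j$, $1\le j\le m$, and apply the linear functional
\[
\mathcal L=\left[m\frac{\partial}{\partial p_m}+(m-1)\frac{\partial^2}{\partial p_1\,\partial p_{m-1}}\right]_{p=0}.
\]
The product $\prod K_i$ is the coefficient of $w^m$ in $\exp\sum_j(-1)^{j-1}p_jw^j/j$. Hence $\mathcal L\prod K_i=(-1)^{m-1}+(-1)^m=0$. It is enough to show that $\mathcal LW\ne0$.

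Define $L_j$ by $wg'/g=\sum_{j\ge1}L_jw^j$. Then $L_1=1/3$ and $\sum_kA_kw^k=\exp\sum_jL_jp_jw^j/j$. Differentiating $\Phi^{-\nu}$ at $p=0$, where $\Phi=1$, we find
\begin{align}
\mathcal LW&=-\frac{\nu L_m}{(m+1)_m}+L_1L_{m-1}\left[\frac{\nu(\nu+1)}{(m+1)\,(m+1)_{m-1}}-\frac{\nu}{(m+1)_m}\right]\nonumber\\
&=\frac{\nu}{(m+1)_m}\left[\frac{m}{m+1}\,L_{m-1}-L_m\right].
\label{eq:LW}
\end{align}
The second line uses $(m+1)_m=2m\,(m+1)_{m-1}$ and $2m(\nu+1)=4m+1$.

The coefficients of $g$ are reciprocals of odd integers, and $g(0)=1$. In the ring of fractions with odd denominator we therefore have $g\equiv1/(1-w)$ modulo $2$, and so $wg'/g\equiv w/(1-w)$. Every $L_j$ is thus a ratio of two odd integers, and so is $L_m/L_{m-1}$. The fraction $m/(m+1)$ is never such a ratio. Hence (\ref{eq:LW}) does not vanish.

\medskip
\noindent\textbf{Result 3.} \emph{In every even dimension $D=2m\ge4$ and for every fixed $n$, the term of order $1/N$ in $\av{r_n}/M_1$ is not constant over the unit-volume metrics on the manifold $(S^2)^m$.}
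\medskip

The topological invariance found by Percus and Martin is therefore special to two dimensions.

\end{document}
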